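# An optimal law for the softening of light condensation in narrow traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** How abruptly a Bose gas condenses depends on the number of directions in which its particles can move. In a harmonically trapped photon gas, the transition has been seen to soften as the trap is narrowed from two dimensions to one. Here we prove a law for this softening that holds in every convex trap and at every photon number $N$. The trap enters through a single number $K$, which measures its width in thermal wavelengths. The slope of the caloric order parameter against $\ln N$ is at most of order $K^2$. The logarithmic slope of the ground-mode population is at most of order $\min\{N^{1/2},K^{2/3}N^{1/3}\}$ for $N\ge1$. Both orders are attained. At bounded width, no choice of length or convex profile can restore the two-dimensional singularity.

## Main Text

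Whether an ideal Bose gas condenses depends jointly on its dimension and its confinement. For power-law traps the semiclassical density of states decides the question [1]. Finite and strongly elongated traps add further regimes, including condensation in two steps [2–4]. The critical region has been sorted into universality classes, first by number fluctuations [5] and recently by thermodynamic exponents [6]. These classifications describe the large-system limit of a prescribed spectrum.

Photons in a dye microcavity form a nearly ideal gas [7] whose critical behaviour can be measured [8]. Stein and Pelster worked out its thermodynamics in anisotropic harmonic traps [9]. Karkihalli Umesh et al. then realized three such traps, with aspect ratios 1, 5 and 22, and observed that the sharp transition of two dimensions (2D) softens into a crossover in one dimension (1D) [10]. They distinguished this from a finite-size effect by comparing two harmonic spectra with equally many levels. That comparison leaves open whether a longer or differently shaped trap of the same width could be sharp again.

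Here we answer this question for all convex traps and determine the best possible dependence on the width. We assume no symmetry or separability, and take no semiclassical or thermodynamic limit. The closest mathematical work known to us concerns the ground state of elongated convex domains and potentials [11,12]. The present problem requires uniform control of all thermally occupied levels.

We describe one polarization of the gas by $H=p^2/2m+V(x,y)$. A *convex trap* is a finite convex function $V$ that tends to infinity at infinity, normalized to $\min V=0$. With eigenvalues $E_j$ and $\epsilon_j=(E_j-E_0)/k_BT$, the equilibrium populations are $n_j=(z^{-1}e^{\epsilon_j}-1)^{-1}$, where $0<z<1$. Then $N=\sum n_j$ and $U=k_BT\sum\epsilon_jn_j$. At fixed temperature we study

$$
\eta=\frac1{k_BT}\frac{\partial U}{\partial N},\qquad 
S_{\rm cal}=-\frac{\partial\eta}{\partial\ln N},\qquad 
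S_0=\frac{\partial\ln n_0}{\partial\ln N}. \tag{1}
$$

The quantity $\eta$ is the order parameter extracted in Ref. [10]. It is called the chemical potential there, although strictly $(\partial U/\partial N)_T=\mu-T(\partial\mu/\partial T)_N$. The slopes $S_{\rm cal}$ and $S_0$ quantify the sharpness of the caloric and population curves of that experiment, and are unchanged by rescaling $N$.

Let $w$ be the width of the narrowest strip containing the region $V\le k_BT$. We define the *channel number*

$$
K=1+\frac w\lambda,\qquad \lambda=\frac{\hbar}{\sqrt{mk_BT}}. \tag{2}
$$

For ideal parabolas with the frequencies of Ref. [10], $K\approx80$ in the isotropic trap and $K\approx3$ in the narrowest one.

**Theorem 1.** *There is an absolute constant $C$ such that, in every convex trap and for every $N>0$,*

$$
\eta\le\frac{CK}{\sqrt{1+n_0}},\qquad 0\le S_{\rm cal}\le CK^2,\qquad 
S_0\le C\min\{(1+N)^{1/2},\,K^{2/3}(1+N)^{1/3}\}. \tag{3}
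$$

*These bounds persist if all levels above any cutoff energy are discarded.*

*Both slope bounds are optimal in order. Fix $K>1$ and consider all convex traps with channel number at most $K$. The supremum of $S_{\rm cal}$ over these traps and all $N$ is at least $3K^2/64\pi$. For each $N$, the supremum of $S_0$ is at least an absolute positive multiple of the minimum in (3).*

The cutoff is the model of finite trap depth used in Ref. [10].

Theorem 1 separates dimension from size. Integrating the second bound gives

$$|\eta(N_1)-\eta(N_2)|\le CK^2\,|\ln(N_1/N_2)|,$$

whatever the length of the trap or its number of modes. Along any sequence of convex traps with bounded $K$, the limiting caloric curve can therefore have neither a jump nor an infinite slope. Both singularities occur in 2D. With $g_s(z)=\sum_{k\ge1} z^k/k^s$, a large harmonic trap has $\eta=2g_2/g_1$, which reaches zero with infinite slope. A large conical trap has $\eta=3g_3/g_2$, which jumps at saturation.

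Condensation with a kink in $\eta$ remains possible at bounded $K$, as in a V-shaped 1D trap [1,6]. The third bound shows where the crossover of the threshold takes place. The sharpest attainable threshold grows as $N^{1/3}$ at fixed width, and recovers the 2D order $N^{1/2}$ when $K$ reaches order $N^{1/4}$.

The constant produced by our proof of Theorem 1 is too large for a numerical comparison with data. Explicit constants are available if the transverse confinement is at least harmonic.

**Theorem 2.** *Let $V$ be a convex trap for which $V-\frac12m\omega^2y^2$ is also convex. Put $b=\hbar\omega/k_BT>0$ and $D=1+b/\sinh b$. For every $N$, with or without a cutoff,*

$$
\eta\le\frac{3D\coth^{3/2}(b/2)}{1+\sqrt{1+n_0}},\qquad S_{\rm cal}\le12D\coth^3(b/2). \tag{4}
$$

The number $D$ acts as a non-integer dimension, falling from 2 to 1 as the trap is squeezed. In the 1D limit, Eq. (4) gives $S_{\rm cal}\le12$ for every convex longitudinal profile. Long V-shaped traps approach $3\zeta(3/2)^2/4\pi\approx1.63$, so this bound is within a factor of eight of the best possible. For small $b$, Theorem 1 has the better exponent.

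Theorem 1 rests on an estimate for the one-photon partition function $Z(t)=\sum_je^{-t\epsilon_j}$:

$$
\frac{Z(t')}{Z(t)}\ge\frac cK\Big(\frac t{t'}\Big)^{3/2},\qquad 1\le t\le t', \tag{5}
$$

with an absolute constant $c>0$. In a planar convex trap, $Z$ can fall as fast as $t^{-3}$. Equation (5) says that all decay beyond the 1D rate $t^{-3/2}$ costs at most a factor of order $K$ in total. Long bosonic exchange cycles therefore keep enough weight to round the transition. To prove this, we bound the thermal energy by a local temperature tensor and show that its transverse component freezes out (see Methods).

Convexity cannot simply be dropped. A long, narrow trap with profile $|x|^{2/3}$ has the density of states of a 2D oscillator [1], and hence unbounded $S_{\rm cal}$. Conversely, a large width permits a sharp transition but does not guarantee one. Our results also assume an ideal gas in grand-canonical equilibrium, and they omit the untrapped modes above a well of finite depth.

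In summary, the softening seen in three harmonic traps is an instance of a law for all convex traps, with optimal exponents. A natural next experiment would combine a V-shaped long axis with a harmonic short axis, since this family attains both slope bounds in order. Whether comparable bounds survive cavity loss and interactions remains open.

## Methods

**Conventions.** We set $\hbar=m=k_BT=1$, write $r=(x,y)$, and let $u(t)=-Z'(t)/Z(t)$. The letters $c,C$ denote absolute positive constants that may change between lines, and $\asymp$ means equality up to such constants. Let $b\ge0$ be such that $V-b^2y^2/2$ is convex. The choice $b=0$ is always allowed, with formulas read as limits.

Our first goals are Eq. (5) and

$$
u(t)\le\frac32\Big(\frac1t+\frac b{\sinh bt}\Big)\le\frac3t. \tag{6}
$$

It suffices to prove them for smooth $V$ with $a_1\le\nabla^2V\le a_2$, where $a_1,a_2>0$ may depend on $V$. To see this, replace $V-b^2y^2/2$ by a mollified Moreau envelope, and add $b^2y^2/2$ and a small multiple of $|r|^2$. These convex approximants converge locally uniformly to $V$, so they share a lower bound growing linearly in $|r|$. The Feynman–Kac formula and dominated convergence give convergence of ${\rm Tr}\,e^{-tH}$ for every $t>0$, and hence of $E_0$, $Z$ and $u$. The widths of the sublevel sets converge too.

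A cutoff can only lower the mean energy $u(t)$. Since $Z(t')/Z(t)=\exp(-\int_t^{t'}u)$, both (5) and (6) then also hold with a cutoff.

**The heat kernel.** Let $q_t(r,r')=e^{h_t(r,r')}$ be the kernel of $e^{-tH}$. Write $V=Q+R$, with $Q$ a nonnegative quadratic form. Then $q_t$ is the Gaussian kernel for $Q$ times $\mathbb E\exp(-\int_0^tR)$. The expectation is over a Gaussian bridge whose mean is linear in $(r,r')$. This factor is log-concave for convex $R$ by Prékopa's theorem [13], and log-convex for concave $R$ by Hölder's inequality. We use three consequences.

(a) Taking $Q=b^2y^2/2$ gives $\nabla_r^2h_t\le-{\rm diag}(1/t,\ b\coth bt)$.

(b) For $Q=0$, the logarithm of the factor is concave. Its Hessian is also at least $-a_2t$, being the mean Hessian of the exponent plus a covariance matrix. Thus the second derivatives of $h_t$ are bounded, and $\nabla_r\nabla_{r'}h_t=I/t+O(t)$ uniformly in space.

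(c) Define $\rho=e^{-W}=q_t(r,r)/{\rm Tr}\,e^{-tH}$ and $\rho_0=e^{-W_0}=\psi_0^2$, where $\psi_j$ are real normalized eigenfunctions. Taking $Q=a_i|r|^2/2$ places $\nabla^2W$ between the two constants $2\sqrt{a_i}\tanh(\sqrt{a_i}\,t/2)$. Letting $t\to\infty$ places $\nabla^2W_0$ between $2\sqrt{a_1}$ and $2\sqrt{a_2}$.

**The local temperature.** Define the symmetric matrix $\Theta(r)=\nabla_r\nabla_{r'}h_t|_{r'=r}$. Put $f_j=\psi_j/\psi_0$ and $p_j=e^{-t\epsilon_j}/Z(t)$. The eigenfunction expansion gives

$$
\rho\,\Theta=\rho_0\Big[\sum p_j\nabla f_j\nabla f_j^{\sf T}-\frac{vv^{\sf T}}{\sum p_jf_j^2}\Big],\qquad v=\sum p_jf_j\nabla f_j .
$$

By the Cauchy–Schwarz inequality,

$$
0\le\rho\,\Theta\le\rho_0\sum p_j\nabla f_j\nabla f_j^{\sf T}. \tag{7}
$$

*Lemma 1.* $\ \Theta\le I/t$ and ${\rm tr}\,\Theta\le1/t+b/\sinh bt$.

*Proof.* We use a standard synchronous coupling argument. Fix $r'$ and $0<s<t$, and consider the bridge

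$$dX_\tau=\nabla_rh_{t-\tau}(X_\tau,r')\,d\tau+dB_\tau,\qquad X_0=r,$$

where $B_\tau$ is Brownian motion. Its drift is Lipschitz for $\tau\le t-s$ by (b). The density of $X_{t-s}$ at $\xi$ is $q_{t-s}(r,\xi)q_s(\xi,r')/q_t(r,r')$. Differentiating the semigroup identity in $r'$ therefore gives

$$\nabla_{r'}h_t(r,r')=\mathbb E\,\nabla_{r'}h_s(X_{t-s},r').$$

Differentiating in $r$ and using (b), we obtain

$$
\nabla_r\nabla_{r'}h_t=\mathbb E\big[G^{\sf T}(I/s+O(s))\big],\qquad G=\partial X_{t-s}/\partial r .
$$

The Jacobian of the flow solves $\dot G=(\nabla_r^2h_{t-\tau})G$. By (a), its singular values $\sigma_1\ge\sigma_2$ satisfy

$$\sigma_1\le\gamma_1:=s/t,\qquad \sigma_1\sigma_2\le\gamma_1\gamma_2,\qquad \gamma_2:=\sinh bs/\sinh bt\le\gamma_1 .$$

It follows that $\sigma_1+\sigma_2\le\gamma_1+\gamma_2$. This is immediate if $\sigma_1\le\sqrt{\gamma_1\gamma_2}$, and otherwise holds because $\sigma+\gamma_1\gamma_2/\sigma$ increases on $[\sqrt{\gamma_1\gamma_2},\gamma_1]$. Set $r'=r$ and let $s\to0$. ∎

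**The thermal energy.** The next lemma is a quantum counterpart of the classical bound $\langle V\rangle-\min V\le d\,k_BT$ for convex potentials in $d$ dimensions [14].

*Lemma 2.* $\ u(t)\le\frac32\int\rho\,{\rm tr}\,\Theta$.

*Proof.* Write the arguments of $q_t$ as $r\pm\xi/2$. Commutation of $H$ with $e^{-tH}$ reads

$$\nabla_r\cdot\nabla_\xi q_t=[V(r+\xi/2)-V(r-\xi/2)]\,q_t .$$

At $\xi=0$ we have $\nabla_\xi h_t=0$ and $-\nabla_\xi^2h_t=\Theta+\frac14\nabla^2W=:\Pi$. Differentiating once in $\xi$ gives the force balance

$$\nabla\cdot(\rho\,\Pi)=-\rho\,\nabla V. \tag{8}$$

The kinetic energy is $\frac12\int\rho\,{\rm tr}\,\Pi$ in the thermal state and $\frac18\int\rho_0|\nabla W_0|^2$ in the ground state.

Let $\mathcal T$ be the optimal transport map from $\rho$ to $\rho_0$, and let $J=\nabla\mathcal T$. By (c) and Caffarelli's regularity and contraction theorems [15,16], $\mathcal T$ is a smooth bi-Lipschitz map and $J$ is symmetric positive definite.

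We use an inequality of Kolesnikov (Ref. [16], Sec. 2 and Step 1 of the proof of Theorem 3.1). Suppose that $\nabla\Phi$ optimally transports $e^{-P_1}$ to $e^{-P_2}$, where $P_1,P_2$ are smooth and bounded below, $\nabla^2P_1$ is bounded above, and $P_2$ is uniformly convex. Then

$$\int|\nabla P_1|^2e^{-P_1}\ge\int{\rm tr}\big[\nabla^2\Phi\;\nabla^2P_2(\nabla\Phi)\;\nabla^2\Phi\big]e^{-P_1}.$$

Applied to $\mathcal T^{-1}$, this gives

$$\int\rho_0|\nabla W_0|^2\ge\int\rho\,{\rm tr}(\nabla^2W\,J^{-2}). \tag{9}$$

Convexity of $V$ and Eq. (8) give

$$
\int(\rho-\rho_0)V\le\int\rho\,\nabla V\cdot(r-\mathcal T)=\int\rho\,{\rm tr}[\Pi(I-J)].
$$

There is no boundary term, since $\Pi$ is bounded and $\rho$ has Gaussian tails. Adding the difference of the kinetic energies and using (9), we find

$$
u\le\int\rho\,{\rm tr}\Big[\tfrac32\Theta-\Theta J-\tfrac18\nabla^2W\,(J^{-2}+2J-3I)\Big].
$$

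The matrices $\Theta$, $J$, $\nabla^2W$ and $J^{-2}+2J-3I$ are all positive semidefinite, the last by the arithmetic–geometric mean inequality. Both subtracted traces are therefore nonnegative. ∎

Lemmas 1 and 2 prove Eq. (6).

**Proof of Eq. (5).** Place the minimum of $V$ at the origin. Let $\Omega_E=\{V\le E\}$ have minimal width $w(E)$ and diameter $\ell(E)$. Convexity gives $\Omega_{sE}\subset s\,\Omega_E$ for $s\ge1$. We also use two classical facts about planar convex sets: the area lies between $\ell w/2$ and $\ell w$, and the inradius is at least $w/3$.

The function $\kappa(t)=w(1/t)/\sqrt t$ decreases continuously from $\infty$ to $0$. We show that

$$
\frac{Z(t')}{Z(t)}\ge\frac{c}{1+\kappa(t)}\Big(\frac t{t'}\Big)^{3/2}\qquad(0<t\le t'). \tag{10}
$$

This implies (5), because $1+\kappa(t)\le K$ for $t\ge1$.

Statement (10) is invariant under a joint rescaling of length, energy and $t$. For its proof we may thus assume $\kappa(1)=1$. Choose the $y$ axis across the narrowest strip containing $\Omega_1$. Then $|y|\le1$ on $\Omega_1$, and convexity gives

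$$|y|\le1+V\quad\text{everywhere}. \tag{11}$$

The set $\Omega_1$ contains a disc of radius $1/3$. Its Dirichlet ground state, used as a trial function, gives $E_0\le1+\frac92j_0^2<28$, where $j_0$ is the first zero of the Bessel function $J_0$.

*Open channels, $t\le t'\le1$.* The Golden–Thompson inequality gives

$$
{\rm Tr}\,e^{-tH}\le\frac1{2\pi t}\int_0^\infty e^{-s}|\Omega_{s/t}|\,ds\le\frac{3|\Omega_{1/t}|}{2\pi t}.
$$

For a lower bound, note that $\Omega_{1/t}$ contains a disc of radius $\sqrt t/3$, with some centre $o$. Let $\phi$ be the Dirichlet ground state of a disc of half that radius, centred at the origin. For $a\in o+\frac12(\Omega_{1/t}-o)$, the coherent state $e^{ip\cdot r}\phi(r-a)$ is supported in $\Omega_{1/t}$ and has energy at most $p^2/2+C/t$. The coherent-state resolution of the identity and Jensen's inequality give ${\rm Tr}\,e^{-tH}\ge c|\Omega_{1/t}|/t$.

Since $1\le e^{tE_0}\le e^{28}$, we conclude that

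$$Z(t)\asymp|\Omega_{1/t}|/t\asymp\ell(1/t)\,\kappa(t)/\sqrt t .$$

Now $\ell(1/t')\ge(t/t')\,\ell(1/t)$ and $\kappa(t')\ge1$, which proves (10) in this range.

*Frozen channels, $1\le t\le t'$.* Write $f=f_j$ and $\epsilon=\epsilon_j$, and take all norms in $L^2(\rho_0)$. We claim that

$$\|\partial_yf\|^2\le66\,\epsilon^{5/4}. \tag{12}$$

The eigenvalue equation is $\Delta f-\nabla W_0\cdot\nabla f=-2\epsilon f$. Hence $\|f\|=1$ and $\|\nabla f\|^2=2\epsilon$, which proves (12) for $\epsilon\ge1$. Bochner's identity and convexity of $W_0$ also give $\|\nabla^2f\|^2\le4\epsilon^2$.

Now let $0<\epsilon<1$. For any $g$ in the form domain,

$$\int Vg^2\rho_0\le\langle g\psi_0,Hg\psi_0\rangle=E_0\|g\|^2+\tfrac12\|\nabla g\|^2 .$$

Apply this to both components of $\nabla f$ and use (11):

$$
\int|y|\,|\nabla f|^2\rho_0\le2\epsilon(1+E_0+\epsilon)\le60\epsilon. \tag{13}
$$

Let $\chi(y)$ equal $y$ clipped to the interval $[-Y,Y]$. Testing the eigenvalue equation against $\chi\,\partial_yf$ gives

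$$
\int_{|y|<Y}(\partial_yf)^2\rho_0=\int\chi\,\big[2\epsilon f\,\partial_yf-\nabla f\cdot\nabla\partial_yf\big]\rho_0\le4\sqrt2\,Y\epsilon^{3/2}.
$$

By (13), the region $|y|\ge Y$ contributes at most $60\epsilon/Y$. The choice $Y=\epsilon^{-1/4}$ proves (12).

Equation (6) implies $\sum p_je^{t\epsilon_j/2}=Z(t/2)/Z(t)\le8$, and hence $\sum p_j\epsilon_j^{5/4}\le Ct^{-5/4}$. Equations (7) and (12) then give $\int\rho\,\Theta_{yy}\le Ct^{-5/4}$. Lemma 1 gives $\Theta_{xx}\le1/t$, so by Lemma 2

$$u(t)\le\frac3{2t}+Ct^{-5/4}.$$

The last term is integrable on $[1,\infty)$. Integration gives $Z(t')/Z(t)\ge c\,(t/t')^{3/2}$.

For $t\le1\le t'$, multiply the estimates from the two ranges. This proves (10). ∎

**The bounds of Theorem 1.** Return to the units $k_BT=1$. Write $Z_k=Z(k)$, and let a dot denote $z\partial_z$. Expanding the populations in powers of $z$ gives

$$
N=\sum_{k\ge1}z^kZ_k,\qquad B:=\dot N=\sum_{k\ge1}kz^kZ_k,\qquad A:=\dot U=\sum_{k\ge1}kz^kZ_k\,u(k).
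$$

Let $F=B/N\ge1$. By (6), $A\le3N$ and $0\le\dot A\le3B$. Since $B=\sum n_j(1+n_j)$ and $n_j\le n_0$, we also have $\dot B\le(1+2n_0)B$. Therefore

$$
\eta=\frac AB\le\frac3F,\qquad 
S_{\rm cal}=\frac1F\Big(\eta\frac{\dot B}B-\frac{\dot A}B\Big)\le\frac{3(1+2n_0)}{F^2},\qquad 
S_0=\frac{1+n_0}F. \tag{14}
$$

Moreover, $\dot\eta$ is the covariance of $\epsilon_j$ and $1+2n_j$ under weights proportional to $n_j(1+n_j)$. These sequences are oppositely ordered, so $S_{\rm cal}\ge0$.

We next show that

$$F\ge c\sqrt{1+n_0}\,/K. \tag{15}$$

This is trivial for $n_0\le1$. Otherwise put $L=\lceil n_0\rceil$. Since $z=n_0/(1+n_0)$, we have $z^L\ge1/4$. The sequence $Z_k$ decreases, so $B\ge L^2Z_L/8$. For $k\le L$, Eq. (5) gives $Z_k\le CK(L/k)^{3/2}Z_L$. Hence

$$
N\le\sum_{k\le L}Z_k+\frac BL\le CKL^{3/2}Z_L+\frac BL\le\frac{CKB}{\sqrt L},
$$

which is (15). The first two bounds in (3) now follow from (14).

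For the third, $B\ge n_0(1+n_0)$ gives $n_0S_0\le N$, while $S_0\le1+n_0\le1+N$. Thus

$$S_0^2\le(1+n_0)S_0\le1+2N .$$

Equation (15) also gives $S_0^2\le CK^2(1+n_0)$, so $S_0^3\le CK^2(1+2N)$. ∎

**Optimality.** Given $K>1$, take

$$V=\sqrt{2/\pi}\,|x|/M+\tfrac12b^2y^2,\qquad b=2\sqrt2/(K-1).$$

This trap has channel number at most $K$. Its partition function factorizes as $Z_k=Z^x_k\,\theta_k$, where $\theta_k=(1-e^{-kb})^{-1}$ satisfies

$$K/4\le\theta_1\le K,\qquad\theta_k\le1+K/k .$$

The longitudinal levels are scaled zeros of the Airy function and its derivative, with excitation energies $\asymp(j/M)^{2/3}$. Consequently $Z_1^x\ge cM$ and $Z^x_k\le1+CMk^{-3/2}$. Weyl's law gives $Z^x(t)/M\to t^{-3/2}$ as $M\to\infty$.

First let $M\to\infty$ at fixed $z=e^{-\alpha}$. Then $N/M\to\Gamma(z):=\sum k^{-3/2}\theta_kz^k$, and $\lim A/M\ge\frac32\Gamma$. By (14) and $\dot A\le3B$,

$$
\lim_{M\to\infty}S_{\rm cal}\ge\frac{3\Gamma^2\ddot\Gamma}{2\dot\Gamma^3}-\frac{3\Gamma}{\dot\Gamma}.
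$$

As $\alpha\to0$, we have $\dot\Gamma\sim\sqrt{\pi/\alpha}$ and $\ddot\Gamma\sim\frac12\sqrt\pi\,\alpha^{-3/2}$. The right side tends to

$$\frac{3\,\Gamma(1)^2}{4\pi}\ge\frac{3\theta_1^2}{4\pi}\ge\frac{3K^2}{64\pi}.$$

For $b\to\infty$, $\Gamma(1)\to\zeta(3/2)$, which gives the value quoted after Theorem 2.

Next take $M\ge K^3$ and $n_0=M^{2/3}$, so that $z\ge1/2$. The estimates above give $N\asymp KM$ and

$$
B\le n_0(1+n_0)+Kn_0+CM\sqrt{1+n_0}+CKM\le CM^{4/3}.
$$

Hence $S_0=(1+n_0)N/B\ge cKM^{1/3}\asymp K^{2/3}N^{1/3}$. By continuity in $M$, this covers every $N\ge C_1K^4$, for some absolute $C_1$.

For $C_1<N<C_1K^4$, use the narrower trap with $K'=(N/C_1)^{1/4}$, which gives $S_0\ge cN^{1/2}$. For $N\le C_1$, it suffices that $S_0\ge1$, which follows from $B\le(1+n_0)N$. ∎

**Proof of Theorem 2.** Integrating (6) shows that $Z(t)\,[t\tanh(bt/2)]^{3/2}$ is nondecreasing. Define $s_k>0$ by $\sum_{k\ge1}s_kz^k=1-\sqrt{1-z}$. Bernoulli's inequality gives

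$$\frac{s_{k+1}}{s_k}=1-\frac3{2(k+1)}\le\Big(\frac k{k+1}\Big)^{3/2}.$$

Thus $Z_k/d_k$ is nondecreasing for $d_k=s_k\coth^{3/2}(kb/2)$. Chebyshev's sum inequality yields

$$
F\ge\frac{\sum kd_kz^k}{\sum d_kz^k}\ge\tanh^{3/2}(b/2)\,\frac{\sum ks_kz^k}{\sum s_kz^k}
=\tanh^{3/2}(b/2)\,\frac{1+\sqrt{1+n_0}}2 .
$$

Equation (6) also gives $A\le\frac32DN$, so the factor 3 in (14) can be replaced by $\frac32D$. Since $1+2n_0\le2(1+\sqrt{1+n_0})^2$, both bounds in (4) follow. ∎

**Data availability**

This work is analytical. No experimental or numerical data were generated.
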